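# Tight Bounds for Packing Cycles of Any Fixed Length Parameterized by Cutwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojikian, Chekan, and Kratsch solved Triangle Packing in time $O^*(\sqrt[3]{3}^{\,k})$ on graphs given with a linear arrangement of cutwidth $k$, and proved this optimal under SETH. We strengthen their theorem in two ways.

First, we extend it to cycles of every fixed length $\ell$. The dependence on $k$ is $2^k$ for $\ell=4$ and $3^k$ for $\ell=5$. For longer cycles it is $k^{(\gamma+o(1))k}$, where $\gamma=1/4$ for $\ell=6,7$, $\gamma=3/8$ for $\ell=8,9$, $\gamma=3/7$ for $\ell=10,11$, and $\gamma=1/2$ for all $\ell\ge12$.

Second, we remove the reliance on SETH, which recent preprints report to be false. We prove unconditionally that, for every $\ell\ge 3$, the optimal exponent is the one above multiplied by the optimal exponent of 3-SAT parameterized by pathwidth. In particular, the base $\sqrt[3]{3}$ can be improved if and only if the primal pathwidth SETH fails. For packing cliques of size $d$, we determine the exponent within a factor of four.

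## 1 Introduction

Once a problem is known to be fixed-parameter tractable, one can ask for the best possible dependence on the parameter. For width parameters, the usual answer is a dynamic program together with a matching lower bound under the Strong Exponential Time Hypothesis (SETH), following Lokshtanov, Marx, and Saurabh [12].

Cutwidth measures how well a graph can be swept from left to right while few edges cross the sweep line. The main theorem of Bojikian, Chekan, and Kratsch [2] gives the base $\sqrt[3]{3}$ for Triangle Packing and Partition Into Triangles under this parameter. Their result raises two questions.

The first is what happens for other cycles. For treewidth, every length $\ell\geq4$ admits a $2^{O(\mathrm{tw}\log \mathrm{tw})}$ algorithm, with a matching lower bound under ETH [4]. To our knowledge, no tight bound for cutwidth was known for any $\ell\ge4$.

The second is whether $\sqrt[3]{3}$ is still the right base. Preprints from October 2026 report subexponential algorithms for SAT of every fixed clause width (see [9, 14]). If they are correct, then SETH is false and the lower bound of [2] no longer excludes a faster algorithm. Our results do not depend on these preprints.

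For a fixed graph $J$, the $J$-Packing problem asks whether a graph contains a given number of vertex-disjoint copies of $J$, not necessarily induced. The $J$-Partition problem asks whether such copies can cover all vertices. As in [2], the input includes a linear arrangement of width $k$.

Let $\sigma\in[0,1]$ be the infimum of all $c>0$ such that 3-SAT can be solved in time $O^*(2^{cp})$, given a path decomposition of width $p$ of the primal graph. The *primal pathwidth SETH* (pw-SETH) of Lampis [10] states that $\sigma=1$. It follows from the version of SETH with unbounded clause width, which the reported algorithms are not known to refute [9].

Put $f_\ell(k)=k$ for $\ell\le5$ and $f_\ell(k)=k\log k$ for $\ell\ge6$. The *exponent* of $C_\ell$-Packing, or of $C_\ell$-Partition, is the infimum of all $c>0$ such that the problem can be solved in time $O^*(2^{cf_\ell(k)})$.

| $\ell$ | 3 | 4 | 5 | 6, 7 | 8, 9 | 10, 11 | $\ge 12$ |
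|---|---|---|---|---|---|---|---|
| $\gamma_\ell$ | $\frac13\log3$ | $1$ | $\log 3$ | $1/4$ | $3/8$ | $3/7$ | $1/2$ |
| $2^{\gamma_\ell f_\ell(k)}$ | $3^{k/3}$ | $2^k$ | $3^k$ | $k^{k/4}$ | $k^{3k/8}$ | $k^{3k/7}$ | $k^{k/2}$ |

*Table 1. The constants of Theorem 1. The running time for $\ell=3$ is due to [2].*

**Theorem 1.** *Fix $\ell\ge3$.*

1. *$C_\ell$-Packing can be solved deterministically in time $O^*(2^{\gamma_\ell k})$ if $\ell\le5$, and in time $O^*(2^{\gamma_\ell k\log k+O(k\log\log k)})$ if $\ell\ge6$.*
2. *Both $C_\ell$-Packing and $C_\ell$-Partition have exponent exactly $\sigma\gamma_\ell$.*

Thus, lowering any constant in Table 1 is equivalent to refuting pw-SETH, and would lower all the others by the same factor. For example, Triangle Packing has an $O^*((\sqrt[3]{3}-\varepsilon)^k)$ algorithm for some $\varepsilon>0$ if and only if pw-SETH fails.

Triangles also generalize to cliques. Here our result is not tight: Theorem 15 places the exponent of $K_d$-Packing between $\sigma/(d-1)$ and $4\sigma/d$.

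**Technical contribution.** To transfer an improvement from SAT to packing, it is not enough to count the states of a dynamic program. A state must also be stored and updated within the logarithm of that count. For triangles we keep the rule for forgetting vertices from [2]. We give a new charging argument, which shows that the required savings come from disjoint groups of at most five vertices.

For $\ell\ge6$, the two sides of a cut must agree on how the cut edges are paired up. This suggests $k^{k/2}$ states. However, each side has small cutwidth itself, and this restricts the pairings that short paths can convey. A path that stays within a short stretch of the arrangement is cheap to describe by its endpoints. A path that travels far uses one of the few long edges, and is cheap to describe by that edge. Balancing these descriptions gives $1/4$, $3/8$, and $3/7$. We match these values with switching networks whose stages have unequal sizes.

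**Related Work.** Tight bounds for cutwidth are known for coloring [6] and for connectivity problems [1], among others. Lampis and Lu [11] use pw-SETH for a cutwidth lower bound on graphical games. Equivalences between problems of bounded width originate with Iwata and Yoshida [5] and were developed by Lampis [10]. Molter [14] and Koana and Kumabe [8] recover coarser bounds from $\mathrm{FPT}\neq\mathrm{W}[1]$. Clique packing parameterized by clique-width is treated in [3].

Our reductions use the $Z$-cut of [2] and the diamond gadgets of Kirkpatrick and Hell [7]. Esmer and Marx [4] also build general constraints from such gadgets. Encoding information in permutations is standard for superexponential bounds [4, 13], and our networks are variants of the classical butterfly network.

**Organization.** Section 2 fixes notation. Section 3 treats triangles and develops the reduction used throughout. Section 4 covers lengths four and five, Section 5 longer cycles, and Section 6 cliques. Section 7 lists open questions.

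## 2 Preliminaries

Logarithms are binary, $[t]=\{1,\dots,t\}$, and $O^*$ hides factors polynomial in the input size. Hidden constants may depend on the fixed graph $J$. We assume $k\ge4$. Since $J$-Partition is a special case of $J$-Packing, we prove upper bounds for packing and lower bounds for partition.

**Cutwidth.** Given a linear arrangement $v_1,\dots,v_n$ of $G$, let $V_i=\{v_1,\dots,v_i\}$. At cut $i$, the vertices of $V_i$ are *left* and the others are *right*. The edges between the two sides form the bipartite *cut graph* $H_i$. The width of the arrangement is $\max_i|E(H_i)|$. Width at most $k$ implies maximum degree at most $2k$.

**Nondeterministic space.** Suppose that deterministic preprocessing turns an instance into a read-only input of length $L$. We say that the problem is *solvable with $S$ bits* if a fixed nondeterministic Turing machine then decides it in time $L^{O(1)}$, using a binary tape of $S$ cells and $O(\log L)$ further cells. Preprocessing takes polynomial time unless stated otherwise.

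**Lemma 2** (Iwata and Yoshida [5]). *Acceptance by such a machine reduces in time $L^{O(1)}$ to 3-SAT with a given primal path decomposition of width $S+O(\log L)$.*

Their reduction produces a CNF formula, and splitting its long clauses adds $O(1)$ to the width. Hence acceptance can be decided in time $2^{cS}L^{O(1)}$ for every $c>\sigma$. It can also be decided in time $2^SL^{O(1)}$ by searching the configuration graph. One space bound therefore gives both upper bounds in Theorem 1.

**Registers.** A list of registers with known ranges $d_1,\dots,d_r\le L^{O(1)}$ can be maintained in $\log\prod_jd_j+O(\log L)$ bits. Store a prefix and the remaining suffix as two mixed-radix numbers at opposite ends of the tape. An in-place division and multiplication move one digit from one number to the other. This lets us read, overwrite, insert, or delete any register in polynomial time.

**Sweeps.** A *sweep* is a sequence of steps in which every copy of $J$ is assigned to one step, and all copies assigned to the same step share a vertex. After its step, a copy is *processed*.

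In each step, the machine chooses at most one of the assigned copies. It checks that no vertex of this copy is *used*, that is, covered by an earlier choice. It accepts if it chooses enough copies. Call a vertex *live* if it lies on both a processed and an unprocessed copy. To perform its checks, the machine only needs to know which live vertices are used.

## 3 Triangle Packing

### 3.1 Upper Bound

**Theorem 3.** *Triangle Packing is solvable with $\frac{k}{3}\log3$ bits.*

Put $\rho=\sqrt[3]{3}$, and note that $\rho^2>2$.

#### The sweep

We maintain a bipartite graph $H$, a set $I$ of *introduced* right vertices, and a set $F$ of *forgotten* left vertices with $N_H(F)\subseteq I$. We also maintain an injection $\pi\colon I\to F$ such that $\pi(v)$ is a neighbor of $v$ of degree at most two in $H$. Initially all of these are empty.

Let $U$ be the set of non-isolated left vertices outside $F$. Following [2], call $u\in U$ *ready* in either of two cases:

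- All neighbors of $u$ in $H$ lie in $I$.
- The degree of $u$ in $H$ is at most two, and exactly one neighbor $w$ lies outside $I$.

*Forgetting* $u$ adds it to $F$. In the second case it also adds $w$ to $I$ and sets $\pi(w)=u$.

Round $i$ transforms $H=H_{i-1}$ into $H_i$ as follows.

1. Delete the edges at $v_i$ one at a time, and forget ready vertices exhaustively after each deletion. If $v_i$ is or becomes introduced, delete the edge $v_i\pi(v_i)$ last, and remove $v_i$ from $I$ with it.
2. Move $v_i$ to the left and add its edges to the right one at a time. After the last addition, forget ready vertices exhaustively.

Each edge operation, each forgetting, and each start of a round is a step. The graph $H$ always has at most $k$ edges.

A triangle is processed as soon as it meets $V_i$ and is contained in $V_i\cup I$, where $i$ is the current round. The triangles processed in one step therefore all contain $v_i$, or all contain the vertex just introduced. A vertex outside $V_i$ on a processed triangle is in $I$. A vertex of $V_{i-1}$ on an unprocessed triangle has a neighbor outside $V_i\cup I$, so it is in $U$. Hence all live vertices belong to $U\cup I\cup\{v_i\}$.

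By a *component* we mean a connected component of $H[F\cup I]$ that meets $I$. Let $u^*$ be the left endpoint of the edge most recently added or deleted. Let $C^*$ be the component containing $u^*$, if there is one. An edge at $u\in U$ is *private* if its right endpoint is outside $I$ or in $C^*$.

**Lemma 4.** *Every $u\in U\setminus\{u^*\}$ has a private edge. If $\deg_H(u)\le2$, then it has two.*

*Proof.* Directly after the most recent edge operation, no vertex other than $u^*$ was ready. At that moment $u$ had a neighbor outside $I$, and it had two if its degree was at most two.

It remains to show that every vertex introduced since then lies in $C^*$. The first vertex to be forgotten is $u^*$. Any later one became ready through the introduction of a neighbor, which lies in $C^*$ by induction. So it joins $C^*$, together with any vertex that it introduces. ∎

#### Storing the state

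A component with $r$ right vertices contains their $r$ images under $\pi$, so it has at least $2r-1$ edges. Call a component $C\ne C^*$ *tight* if equality holds.

A tight component is a tree whose left vertices are all images under $\pi$, and thus have degree at most two. As it has fewer than $2r$ edges, some right vertex has exactly one neighbor in $C$. Let $v_C$ be the first such vertex and let $z_C$ be that neighbor. The other neighbor of $z_C$, which exists exactly when $r\ge2$, is the *mate* of $v_C$.

An *attachment* of $C$ is an edge between $C$ and $U$. A tight component is *pendant at $u$* if it has exactly one attachment and this attachment ends in $u$. We partition $U\cup I$ into *groups*, each with a set of permitted patterns of used vertices.

- For a tight component without attachments, $v_C$ and its mate (if any) form a group. Here $v_C$ may be used only if it has a used mate.
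- Each $u\in U$ forms a group together with $v_C$ and its mate for the first two components $C$ pendant at $u$, or for all of them if there are fewer. Here $v_C$ may be used only if its mate or $u$ is used.
- Every other vertex forms an unrestricted group of its own.

Suppose that a chosen triangle contains $v_C$ and avoids $v_i$. It has a left vertex, and all its crossing edges are in $H$. Either it contains a vertex of $U$ adjacent to $C$, or its only left vertex is $z_C$ and its third vertex is the mate. So $v_C$ obeys its restriction.

Consequently, only vertices of the chosen triangle through $v_i$ can violate a restriction. We store these at most three violating vertices by name and record them as unused in their groups, which creates no new violation. We also store one bit for $v_i$, and one register per group.

**Lemma 5.** *The product of the numbers of permitted patterns of all groups is at most $2\rho^{k+1}$.*

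*Proof.* Distribute one unit of weight from each edge of $H$:

- An edge inside a component gives its unit to that component.
- The attachment of a pendant component gives its unit to that component.
- A private edge gives its unit to its endpoint in $U$.
- Every other attachment gives half to its component and half to its endpoint in $U$.

Consider a component with $r$ right vertices. If it is tight and has no attachment, it receives $2r-1$. It has one pattern when $r=1$ and $3\cdot2^{r-2}$ patterns otherwise, so at most $\rho^{2r-1}$ in both cases. Every other component except $C^*$ receives at least $2r$ and has at most $2^r\le\rho^{2r}$ patterns. The component $C^*$ receives at least $2r-1$, which costs one extra factor $\rho$.

Now let $u\in U$ have $j\in\{0,1,2\}$ pendant components in its group. Each of them has at most $\rho^{2r-1}$ patterns if $u$ is unused, and at most $2^r\le2\rho^{2r-2}$ if $u$ is used. After dividing by the factors $\rho^{2r}$ paid for by these components, there remains the factor
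$$\rho^{-j}+(2/\rho^2)^j\le\rho^{2-j/2}.$$
Indeed, for $j=0,1,2$, the left side is at most $2$, $1.66$, $1.41$, and the right side is at least $2.08$, $1.73$, $1.44$.

Every $u\neq u^*$ receives at least $2-j/2$. By Lemma 4 this is clear if $j=2$ or $\deg_H(u)\le2$. Otherwise, $u$ has a private edge and at least $2-j$ further edges that give it at least one half each. Finally, $u^*$ costs an extra factor of at most two. ∎

*Proof of Theorem 3.* The sweep and all groups are computed during preprocessing. An edge operation affects only a constant number of components, including the old and new $C^*$. Forgetting $u$ merges the components adjacent to $u$. Any of these that carried a restriction was pendant at $u$ and contributed to the group of $u$.

Thus each step changes $O(1)$ groups and makes at most three vertices used. The machine moves the affected registers into its auxiliary space, updates them, and inserts their replacements. Lemma 5 gives the space bound. ∎

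### 3.2 Lower Bound

**Theorem 6.** *The exponent of Partition Into Triangles is at least $\frac{\sigma}{3}\log3$.*

**Overview of the construction.** We work with an arbitrary cycle or clique $J$ on $h\ge3$ vertices. We first let a formula decide which vertices of a graph must be covered. We then use formulas for local checks, and use gadgets called channels to carry truth values from one check to the next.

A *controlled graph* consists of a graph $B$ and a CNF formula $\varphi$ whose variables include a distinct variable $x_v$ for each $v\in V(B)$. A *solution* is a satisfying assignment for which $B[\{v:x_v=0\}]$ has a $J$-partition.

A *layout* is a linear order of the vertices and clauses. The *occurrences* of a variable are the clauses containing it and the vertex it controls, if any. They span the *interval* of the variable.

**Lemma 7.** *Suppose that, in a given layout, at most $k$ edges of $B$ cross each cut and each position lies in at most $w$ intervals. In polynomial time one can construct a graph $G$, with an arrangement of width $k+O(w+1)$, that has a $J$-partition if and only if $(B,\varphi)$ has a solution.*

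*Proof.* **Set system.** For a variable with occurrences $o_1,\dots,o_r$ in layout order, create sets $T_1,F_1,\dots,T_r,F_r$. Give each two consecutive sets a fresh common element. Covering these elements exactly once means choosing all the $T_a$ (true) or all the $F_a$ (false).

If $o_a$ is a vertex of $B$, add that vertex to $T_a$. For each clause $C$, create an element $e_C$. If $o_a=C$, create an element $e$ and add it to whichever of $T_a,F_a$ falsifies the literal. Also create the sets $\{e\}$ and $\{e,e_C\}$.

A truth assignment extends to an exact cover of the new elements if and only if it satisfies $\varphi$. This cover contains $v\in V(B)$ exactly when $x_v=1$. All sets have size at most three.

**Wire gadget.** A *diamond* is obtained from $J$ by replacing one vertex with two non-adjacent twins, its *tips*. A *wire* consists of $h$ diamonds glued in a row at their tips. The two outer tips are its *ends*.

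Start with $B$, one isolated vertex for each new element, and a copy $J_S$ of $J$ for each set $S$. Join $|S|$ distinct vertices of $J_S$ by wires to the elements of $S$. Join each remaining vertex of $J_S$ by a wire to its own fresh *spare* vertex.

**Collector gadget.** Place all objects created for a clause or an occurrence at its position in the layout. List the spare vertices in this order, and insert one fresh vertex before each. Append fewer than $h$ further vertices so that $h$ divides $|V(G)|$. Join any two vertices at distance at most $2h$ in this list. We call the resulting graph the *collector*.

Each position receives $O(w+1)$ new vertices and edges. The edges between different positions are those of $B$, those of the collector, and $O(1)$ edges for each two consecutive occurrences of a variable. Only $O(1)$ collector edges cross any cut. This proves the width bound.

**Correctness.** Call $B$, the collector, the graphs $J_S$, and the new element vertices *pieces*. A cycle contained in neither a piece nor a diamond traverses a whole wire, so it has length at least $2h$. Since $J$ is Hamiltonian, every copy of $J$ lies in one piece or one diamond.

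Consider a $J$-partition. A diamond has room for only one copy, which must cover its $h-1$ inner vertices and one tip. Hence each wire covers exactly one of its ends. If $J_S$ belongs to the partition, all its wires cover their far ends, and otherwise none does. The corresponding sets cover the new elements exactly once. The vertices of $B$ that they miss are partitioned within $B$. This is a solution.

Conversely, given a solution, use the corresponding copies $J_S$, cover the wires accordingly, and partition the rest of $B$. Only collector vertices remain, and their number is divisible by $h$. Any $h$ consecutive remaining vertices form a clique, so they can be partitioned as well. ∎

**Channel gadget.** An *$(m,b,w)$-channel* is a graph $D$ whose vertices are split into two *halves* $D^-$ and $D^+$, with the following properties.

- At most $m$ edges run between the halves.
- Each half comes with an arrangement of width at most $w$.
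- For each $a\in\{0,1\}^b$, there are *kept sets* $K_a^-\subseteq D^-$ and $K_a^+\subseteq D^+$, such that $D[K_a^-\cup K_{a'}^+]$ has a $J$-partition if and only if $a=a'$.

**Lemma 8.** *Given an $(m,b,w)$-channel $D$ and a 3-CNF formula $\psi$ with a path decomposition of width $p$, one can construct an equivalent instance of $J$-Partition of width at most*
$$m\left\lceil (p+1)/b\right\rceil+w+O(b)$$
*in time polynomial in $|\psi|$, $|D|$, and $2^b$.*

*Proof.* Assign each clause to a bag containing its variables, and order the clauses accordingly. Color the variables with $p+1$ colors so that variables sharing a bag have different colors. Divide the colors into $\lceil(p+1)/b\rceil$ *blocks* of size at most $b$.

The layout has one consecutive stretch, called a *station*, for each clause $C$. A block is *active* there if it contains the color of a variable of $C$. For each two consecutive stations at which a block is active, add a copy of $D$ to $B$. Put $D^-$ in the earlier station and $D^+$ in the later one. Within a station, place the halves one after another, with incoming halves first. Each cut is then crossed by at most $m$ edges per block, and by the internal edges of at most one half.

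For each active block at a station, create vectors $y^{\rm in}$ and $y^{\rm out}$ of $b$ variables each, with a coordinate for each color of the block. Add the following clauses.

- For each vertex $v$ of the outgoing half, require $x_v=0$ if and only if $v\in K^-_{y^{\rm out}}$. Do the same for the incoming half with $K^+_{y^{\rm in}}$. This takes $2^b$ clauses per vertex, placed directly after it.
- Require $y^{\rm in}_c=y^{\rm out}_c$ whenever the bags of this station and of the block's previous station contain the same variable of color $c$.
- Impose $C$ on the corresponding coordinates of the vectors $y^{\rm out}$.

Each position lies in $O(b)$ intervals.

In a solution, each $y^{\rm in}$ equals the preceding $y^{\rm out}$ of its block, if there is one. A variable of $\psi$ lies in all bags between any two of its clauses, so it receives a consistent value, and $\psi$ is satisfied.

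Conversely, take a satisfying assignment. Set $y^{\rm out}_c$ to the value of the variable of color $c$ in the current bag, or to zero if there is none. Copy these vectors along the channels and set the $x_v$ accordingly. This gives a solution. Now apply Lemma 7. ∎

For a fixed channel, the width in Lemma 8 is $(m/b)p+O(1)$. Therefore:

$$\text{an } O^*(2^{ck}) \text{ algorithm for } J\text{-Partition implies } c\ge\sigma b/m. \tag{1}$$

*Proof of Theorem 6.* We use the $Z$-cut of [2]. It has a left edge $u_1u_2$, a right edge $w_1w_2$, and crossing edges $u_1w_1,u_1w_2,u_2w_2$. Its three pairs of kept sets are
$$(\emptyset,\emptyset),\qquad(\{u_1\},\{w_1,w_2\}),\qquad(\{u_1,u_2\},\{w_2\}).$$
Each pair induces a triangle or the empty graph. Mixing two different pairs gives a number of vertices not divisible by three. Hence $t$ disjoint copies form a channel with $m=3t$ and $b=\lfloor t\log3\rfloor$. Let $t\to\infty$ in (1). ∎

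## 4 Cycles of Length Four and Five

### 4.1 Upper Bound

**Theorem 9.** *For $\ell\in\{4,5\}$, $C_\ell$-Packing is solvable with $k\log(\ell-2)$ bits.*

*Proof.* Process a cycle in step $i$ if $v_i$ is its $\lceil\ell/2\rceil$-th vertex in the arrangement. During the step, the machine keeps the newly chosen cycle and the status of $v_i$ in auxiliary space.

Let $\ell=5$. A processed cycle has at most two right vertices, and each has a left neighbor on the cycle. An unprocessed cycle has at most two left vertices, and each is incident with a cut edge. For each cut edge $uv$ with $u$ on the left, store one of three values: $u$ is unused, only $u$ is used, or both are used. These values determine which live vertices are used. We delete the registers of edges ending at $v_i$ before inserting those of edges starting there. The product of the ranges thus never exceeds $3^k$.

Let $\ell=4$. When a cycle is chosen, match its two right vertices to distinct left neighbors on the cycle. Each of these left vertices *points* to its partner until the partner becomes left. A right vertex is used exactly when some vertex points to it.

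An unprocessed cycle has at most one left vertex, so every live left vertex has at least two cut edges. For a left vertex with one cut edge, store only whether it points. For a left vertex with $\delta\ge2$ cut edges, store whether it is unused, is used without pointing, or points to a specified neighbor. This takes $\delta+2\le2^\delta$ values. We shrink the registers of the left neighbors of $v_i$ before inserting the register of $v_i$. The product of the ranges never exceeds $2^k$. ∎

### 4.2 Lower Bound

**Theorem 10.** *For $\ell\in\{4,5\}$, the exponent of $C_\ell$-Partition is at least $\sigma\log(\ell-2)$.*

*Proof.* Let $q$ be a large power of two, and let $\Gamma$ be the incidence graph of the points and non-vertical lines of $\mathbb F_q^2$. It is bipartite and $q$-regular, has $m=2q^2$ vertices, and has no cycle shorter than six. Put $r=\ell-3$. By Kőnig's theorem, its edges split into $r$ spanning subgraphs $\Gamma_1,\dots,\Gamma_r$, each regular of degree $\Delta=q/r$.

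Let $D$ consist of two copies of $\Gamma$, with an edge between the two copies of each vertex. If $\ell=5$, subdivide once each edge of $\Gamma_1$ in the left copy and each edge of $\Gamma_2$ in the right copy.

An $\ell$-cycle of $D$ projects onto a tree in $\Gamma$ and uses both copies of every edge of this tree. The tree is therefore a path. A path with $g$ edges gives a cycle of length $2+g(\ell-2)$, so $g=1$. Hence $D$ has exactly one $\ell$-cycle $Z_e$ for each edge $e$ of $\Gamma$, and no others.

For a matching $M$ of $\Gamma$, keep the vertices of the cycles $Z_e$ with $e\in M$. The *type* of $M$ gives a vertex color $c$ if $M$ covers it by an edge of $\Gamma_c$, and color $0$ if $M$ does not cover it.

Suppose that the left kept set of $M$ and the right kept set of $M'$ together admit a partition. The partition comes from a matching $M''$ with $V(M)=V(M'')=V(M')$. If $\ell=5$, the subdivision vertices also force $M''$ to agree with $M$ on $\Gamma_1$ and with $M'$ on $\Gamma_2$. So $M$ and $M'$ have the same type. Choosing matchings of distinct types therefore gives a channel.

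To count types, color $V(\Gamma)$ uniformly at random with $0,\dots,r$. For $c\ge1$, consider the subgraph of $\Gamma_c$ induced by color $c$. Give each of its edges $xy$ the weight $1/\max(\deg x,\deg y)$, with degrees taken in this subgraph. This is a fractional matching. As the graph is bipartite, it has a matching at least as large as the total weight.

An edge is present with probability $(r+1)^{-2}$. Conditioned on this, the larger of its two degrees has expectation $\Delta/(r+1)+O(\sqrt\Delta)$. By Jensen's inequality, the expected total weight is at least $(1-o(1))\,m/(2(r+1))$ as $q\to\infty$. In expectation, the resulting matchings thus miss only $o(m)$ vertices of nonzero color.

By Markov's inequality, at least half of all colorings differ from some type in $o(m)$ positions. There are consequently $(r+1)^{(1-o(1))m}$ types. Since $r+1=\ell-2$, the theorem follows from (1). ∎

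## 5 Longer Cycles

Fix $\ell\ge6$ and define
$$\beta_0=0,\qquad\beta_1=\tfrac12,\qquad\beta_2=\tfrac34,\qquad\beta_3=\tfrac67,\qquad\beta_j=1\quad(j\ge4).$$
Then $\gamma_\ell=\frac12\beta_{\lfloor\ell/2\rfloor-2}$.

### 5.1 Upper Bound

**Theorem 11.** *After preprocessing in time $O^*(2^{O(k)})$, $C_\ell$-Packing is solvable with $\gamma_\ell k\log k+O(k\log\log k)$ bits.*

#### Tokens and moves

Our states are formal integer combinations of *tokens*. There is a token $[v]$ for each vertex. There is also a *link* token $[x,y,a]=[y,x,a]$ for distinct vertices $x,y$ and $2\le a<\ell$. It stands for the interior of an $x$–$y$ path of length $a$. We put $[x,y,1]=0$ if $xy$ is an edge, and leave it undefined otherwise.

A *move* is one of the following expressions, with all terms defined:

- a *contraction* $[x,y,a+a']-[x,w,a]-[w]-[w,y,a']$;
- a *closing* $-[x]-[y]-[x,y,a]-[x,y,\ell-a]$.

**Lemma 12.** *Let $A\subseteq V(G)$. If $\sum_{v\in A}[v]$ and a collection of moves with $g$ closings sum to zero, then $G$ has $g$ disjoint $\ell$-cycles.*

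*Proof.* Start with the tokens of $A$. Perform the contractions in increasing order of the length they produce, and then the closings. All copies of a token are produced before any copy is consumed. As the total is zero, every token is available when needed.

By induction, each available link represents a walk of the stated length with distinct interior vertices. Moreover, these interiors and the vertices of the available vertex tokens are pairwise disjoint. Each closing therefore removes an $\ell$-cycle disjoint from everything that remains. ∎

#### Signatures

Let $\mathcal Z$ be a set of disjoint $\ell$-cycles that all cross cut $i$, and let $W$ be the set of their vertices. The *median* of a cycle $Z$ is its $(\lfloor\ell/2\rfloor+1)$-th vertex in the arrangement. The *minor side* of $Z$ is the side of the cut that does not contain the median.

If the minor side is left, the *segments* of $Z$ are its maximal subpaths on vertices before the median. Otherwise, they are its maximal subpaths on vertices after the median. The segments contain all vertices of $Z$ on the minor side. Each has at most $\lfloor\ell/2\rfloor-2$ inner vertices.

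Let $xy$ be an edge of $Z$ with $x<y$ in the arrangement. If both endpoints are on the minor side, its *span* is $|\{w\in W:x\le w<y\}|$. Otherwise, its span is infinite. The edge is *$\theta$-long* if its span is at least $k^\theta$.

We now choose the *retained* vertices of a segment with $j$ inner vertices. Its endpoints are always retained. If $j\ge4$, we retain the inner vertices incident with an edge of infinite span. For $j=1,2,3$, we use the respective threshold sequences
$$(\theta_1,\dots,\theta_j)=\left(\tfrac12\right),\qquad\left(\tfrac34,\tfrac12\right),\qquad\left(\tfrac67,\tfrac57,\tfrac37\right).$$
For $r=1,\dots,j$ in turn, if at least $r-1$ inner vertices are already retained, we retain all inner vertices incident with a $\theta_r$-long edge.

This rule is monotone: increasing spans can only enlarge the retained set. Also, an unretained vertex and both its neighbors on $Z$ lie on the minor side.

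Let $S(Z)$ be the sum of the following tokens:

- $[v]$ for each retained vertex $v$ on the minor side;
- one link for each maximal run of unretained vertices in a segment, recording the two retained neighbors of the run and the length of the path between them.

The *signature* of $\mathcal Z$ is $\sum_Z\pm S(Z)$, with a plus sign exactly when the minor side of $Z$ is left.

#### Bounding the number of signatures

Put $N=\lceil k/\log k\rceil$. A vertex is *local* to a cut if it is within distance $\ell$ of an endpoint of a cut edge. There are $k^{O(1)}$ local vertices, and they include $W$.

**Lemma 13.** *At any cut, the sets $\mathcal Z$ with $|\mathcal Z|\le N$ that use exactly $m$ cut edges have at most $k^{\gamma_\ell m}\,2^{O(N\log\log k)}$ distinct signatures.*

*Proof.* We describe a signature in three parts.

*Cut edges and landmarks.* Specify the $m\le\ell N$ cut edges used. There are $2^{O(N\log\log k)}$ choices. For each threshold $\theta$, also specify every $\lceil k^\theta\rceil$-th vertex of $W$. There are at most $\ell N/k^\theta$ such *landmarks*. They are local, so they admit $2^{O(N)}$ choices.

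*Retained vertices.* A $\theta$-long edge of finite span crosses the cut directly after one of these landmarks. It is thus one of at most $\ell Nk^{1-\theta}$ candidates. The number of ways to name a set of $g$ candidates is at most
$$\frac{(\ell Nk^{1-\theta})^g}{g!}\le e^{\ell N}k^{(1-\theta)g}.$$
We say that naming a $\theta$-long edge has *price* $1-\theta$. An edge of infinite span need not be named, since any endpoint it has on the minor side is incident with a used cut edge. Segment endpoints on the minor side are also incident with used cut edges.

We will name enough edges that every retained vertex on a minor side is an endpoint of a named edge or a used cut edge. Marking these vertices among the $O(N)$ endpoints takes $O(N)$ bits. Their sides determine their signs.

*Links.* For each marked vertex, specify its at most two links to later marked vertices. If the path of a link has no $\theta$-long edge, its ends are at most $\ell k^\theta$ apart in $W$, and hence also among the marked vertices. Such a link has price $\theta$. Any link can be specified at price $1$. The numbers, lengths, and prices of the links take $O(N)$ bits.

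Given the first part, there are at most $2^{O(N)}k^P$ descriptions of total price at most $P$. We claim that a segment with $j\le3$ inner vertices has price at most $\beta_j$. This is trivial for $j=0$.

For $j=1$, either we name a $\frac12$-long edge, or we specify one link of price $\frac12$.

For $j=2$, if no edge is $\frac34$-long, we specify one link of price $\frac34$. Otherwise, we name such an edge at price $\frac14$. At most one inner vertex remains, and it costs $\frac12$ as in the case $j=1$.

For $j=3$, the segment has two outer and two middle edges. If none is $\frac67$-long, we specify one link of price $\frac67$. Otherwise, one of the following cases applies.

1. *A middle edge is $\frac57$-long.* Name it at price $\frac27$, which covers two inner vertices. The third is either retained and covered by a named edge of price $\frac47$, or bypassed by a link of price $\frac37$.
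2. *The only $\frac57$-long edge is an outer edge.* This edge is $\frac67$-long, so name it at price $\frac17$. The other three edges form a link of price $\frac57$.
3. *The $\frac57$-long edges are exactly the two outer edges.* One of them is $\frac67$-long. If the central vertex is unretained, name both and specify its link, at total price $\frac17+\frac27+\frac37$. If it is retained, name a $\frac37$-long middle edge and the outer edge disjoint from it, at price $\frac47+\frac27$.

In every case the price is at most $\frac67$, proving the claim.

The cycles have $m/2$ maximal subpaths on their minor sides. Each segment that contributes to the signature contains at least one of them. In a segment with $j\ge4$, no edge needs to be named, and each such subpath contributes at most one link, of price $1$. The total price is therefore at most $\beta_{\lfloor\ell/2\rfloor-2}\cdot m/2=\gamma_\ell m$. ∎

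*Proof of Theorem 11.* **Preprocessing.** For every cut and every $m$, list the signatures counted in Lemma 13. For any two listed signatures at cuts $i-1$ and $i$, and any $\epsilon,c\in\{0,1\}$, record whether there is an *$(\epsilon,c)$-transition* between them. This means that the second equals the first plus $\epsilon[v_i]$ plus at most $2\ell N$ moves, exactly $c$ of which are closings. The moves must use vertices local to one of the two cuts. Exhaustive enumeration takes time $O^*(k^{O(N)})=O^*(2^{O(k)})$.

**The machine.** There are $q=\lceil\log k\rceil$ slots. Each holds a value $m$ and an index into the corresponding list. In step $i$, the machine guesses a transition for each slot in turn. It requires that at most one of them has $\epsilon=1$, and that the stored values $m$ always sum to at most $k$. It accepts if the total number of closings after step $n$ reaches the target.

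By Lemma 13, the slots occupy
$$\gamma_\ell k\log k+O(qN\log\log k)=\gamma_\ell k\log k+O(k\log\log k)$$
bits. Updating one slot needs $O(k)$ more bits. The only signature at cuts $0$ and $n$ is zero, so Lemma 12 proves soundness.

**Completeness.** Take a packing. Each of its cycles crosses an interval of cuts, and every cut lies in at most $k/2$ of these intervals. Color the intervals with at most $k/2$ colors so that intersecting intervals differ. Group the colors into $q$ *batches* of at most $N$ colors each. At each cut, let each slot hold the signature of the crossing cycles of one batch. In step $i$, only the batch containing $v_i$ can change its value $m$, so the sum of these values stays at most $k$.

It remains to exhibit the transitions. Fix a cycle $Z$ of a batch. Write $S_i$ for $S(Z)$ at cut $i$, with $S_i=0$ if $Z$ does not cross that cut. Let $\epsilon=1$ if $v_i\in Z$ and $\epsilon=0$ otherwise.

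- *Before the median.* As the cut advances, no vertex that is already left enters $W$. Spans therefore do not increase, and the retained set can only shrink. So $S_i$ arises from $S_{i-1}+\epsilon[v_i]$ by contractions.
- *After the median.* No vertex that is still right leaves $W$, so spans do not decrease. Thus $S_{i-1}$ arises from $S_i+\epsilon[v_i]$ by contractions. Equivalently, $-S_i$ equals $-S_{i-1}+\epsilon[v_i]$ plus these contractions.
- *At the median.* The tokens $S_{i-1}+[v_i]+S_i$ represent all of $Z$. Contract until two vertices remain, and then close the cycle. This expresses $-S_i$ as $S_{i-1}+[v_i]$ plus moves with exactly one closing.

At most $2N$ cycles of a batch are involved in a step, and each needs at most $\ell$ moves. Summing over them gives the required transition. Every cycle is closed exactly once. ∎

### 5.2 Lower Bound

**Theorem 14.** *The exponent of $C_\ell$-Partition is at least $\sigma\gamma_\ell$.*

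Put $j=\min(\lfloor\ell/2\rfloor-2,4)$, and let $t$ be a large integer.

**Network gadget.** We use an index set $X$ with up to three coordinates, and one *stage* for each coordinate.

| $j$ | $X$ | Coordinates in stage order | $s=\lvert X\rvert$ | $K$ |
|---|---|---|---|---|
| 1 | $[t]$ | 1 | $t$ | $t^2$ |
| 2 | $[t]\times[t^2]$ | 1, 2 | $t^3$ | $t^4$ |
| 3 | $[t]\times[t^2]\times[t^3]$ | 1, 3, 2 | $t^6$ | $t^7$ |
| 4 | $[t]\times[t]$ | 1, 2 | $t^2$ | $t^2$ |

In every row, $s=K^{\beta_j}$.

The network has an input $a_x$ and an output $z_x$ for each $x\in X$. Each stage has a *selector* vertex $(x,y)$ for all $x,y\in X$ that agree outside the coordinate of that stage. Join $a_x$ to the first-stage selectors $(x,\cdot)$, and join $z_y$ to the last-stage selectors $(\cdot,y)$.

For $j\le3$, join every selector $(\cdot,y)$ to every selector $(y,\cdot)$ of the next stage. For $j=4$, instead add a fresh edge $c_yd_y$ for each $y$. Join $c_y$ to the first-stage selectors $(\cdot,y)$ and $d_y$ to the second-stage selectors $(y,\cdot)$.

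**Width.** The network has an arrangement of width $O(K)$.

For $j=1$, it has only $2t^2$ edges. For $j=4$, deleting the $t^2$ edges $c_yd_y$ leaves components with $2t^2$ edges each, and we place these one after another.

For $j=2,3$, create one *cell* of consecutive positions for each $x\in X$, in lexicographic order. Put $a_x$ and $z_x$ in cell $x$. Put a last-stage selector $(x,y)$ in cell $x$, and every other selector $(x,y)$ in cell $y$.

- For $j=2$, there are $t^4$ input edges in total. The edges between the stages stay within cells, with $t^3$ per cell. The output edges stay within disjoint runs of $t^2$ cells, with $t^4$ per run.
- For $j=3$, there are $t^7$ input edges in total. The edges between the first two stages stay within disjoint runs of $t^3$ cells, with $t^3\cdot t\cdot t^3=t^7$ per run. The edges between the last two stages stay within cells, with $t^5$ per cell. The output edges stay within disjoint runs of $t^5$ cells, with $t^7$ per run.

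**Settings.** A *setting* chooses for each stage a permutation $\tau$ of $X$ that changes only the coordinate of that stage. It keeps the selectors $(x,\tau(x))$ and all vertices that are not selectors.

The kept vertices induce $s$ disjoint paths with $j$ inner vertices each. These join $a_x$ to $z_{\pi(x)}$, where $\pi$ is the composition of the chosen permutations. Each coordinate is changed in only one stage, so $\pi$ determines the setting. If the coordinate ranges have sizes $t_r$, the number of settings is
$$\prod_r(t_r!)^{s/t_r}\ge(s/e^3)^s.$$

*Proof of Theorem 14.* Take two copies of the network as the halves of a channel. Join corresponding inputs by edges. Join corresponding outputs by paths with $\ell-2j-4$ inner vertices. These extra vertices are always kept, and are placed directly after their output in the left half.

Any two settings keep a 2-regular graph. If their compositions are $\pi$ and $\pi'$, then each cycle of length $g$ of the permutation $\pi^{-1}\pi'$ gives a cycle of length $g\ell$ in this graph. A $C_\ell$-partition therefore exists exactly when the settings are equal. We obtain a $(2s,b,O(K))$-channel with $b=\lfloor s\log(s/e^3)\rfloor$.

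Let $\psi$ be given with a path decomposition of width $p$. We may assume that $p$ is large. Choose $t$ maximal with $K\le p/\log^3p$. Then $b=(\beta_j-o(1))s\log p$, and in particular $b=O(p/\log^2p)$. In time $2^{o(p)}|\psi|^{O(1)}$, Lemma 8 produces an equivalent instance of width
$$k\le2s\left\lceil\frac{p+1}{b}\right\rceil+O(K+b)=\left(\frac1{\gamma_\ell}+o(1)\right)\frac p{\log p}.$$
Hence $k\log k\le(1/\gamma_\ell+o(1))p$. An $O^*(2^{ck\log k})$ algorithm thus implies $\sigma\le c/\gamma_\ell$. ∎

*Proof of Theorem 1.* Theorems 3, 9, and 11, together with Lemma 2 and the remarks after it, give the running times and show that the exponent is at most $\sigma\gamma_\ell$. Theorems 6, 10, and 14 give the reverse inequality. ∎

## 6 Clique Packing

**Theorem 15.** *For every fixed $d\ge4$, $K_d$-Packing can be solved in time $O^*(2^{4k/d})$. For both $K_d$-Packing and $K_d$-Partition, the infimum of all $c>0$ admitting an $O^*(2^{ck})$ algorithm lies between $\sigma/(d-1)$ and $4\sigma/d$.*

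*Proof.* Process each clique at its $\lceil d/2\rceil$-th vertex. A right vertex of a processed clique has at least $d/2$ cut edges, and so does a left vertex of an unprocessed clique. At most $4k/d$ vertices have that many cut edges, and we store one bit for each. In every step we delete obsolete bits before inserting new ones. The problem is thus solvable with $4k/d$ bits, which gives both upper bounds.

For the lower bound, split $K_d$ into one left vertex and $d-1$ right vertices. Keep either everything or nothing. This is a channel with $m=d-1$ and $b=1$, so (1) applies. ∎

## 7 Conclusion and Future Work

The complexity of packing cycles of a fixed length, parameterized by cutwidth, has seven regimes. All seven exponents are explicit multiples of the single constant $\sigma$. We do not improve the base $\sqrt[3]{3}$ itself, and we show that doing so is exactly as hard as refuting pw-SETH.

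The main case left open is that of larger cliques. We conjecture that the lower bound in Theorem 15 is exact for every $d\ge4$, so that triangles would be the only exception to the running time $2^{k/(d-1)}$. It would also be interesting to characterize the graphs $J$ for which $J$-Packing is single-exponential in cutwidth.
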